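\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\ke}{<_{k}}
\newcommand{\mo}{<_M}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\Po}{\mathbb P}

\begin{document}
\title{Strong Extenders and HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper concerns the reach of the Ultrapower Axiom beyond ultrafilters. The axiom, introduced by Goldberg \cite{SO}, says that any two ultrapowers of \(V\) by countably complete ultrafilters can be compared by internal ultrapowers. It makes no mention of extenders, and its direct analog for extenders is refuted by large cardinals (see \cite{Gen} and \cite[Section 2]{Kaplan}). We show that it nevertheless wellorders a large class of extenders, and we use this to measure the distance from \(\HOD\) to \(V\).

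Our starting point is \cite[Theorem 1.5]{SO}: if the Ultrapower Axiom holds and \(\lambda\) is supercompact, then \(V\) is a generic extension of \(\HOD\) by a partial order of size \(2^{2^\lambda}\). The reason is that \(V=\HOD_A\) for a set \(A\subseteq\lambda\). Our main theorem lowers the hypothesis from a supercompact cardinal to a proper class of strong cardinals, and lowers the parameter to a subset of the least strong cardinal.

\begin{thm}[Ultrapower Axiom]\label{main}
Assume there is either a strongly compact cardinal or a proper class of cardinals \(\delta\) that are \((\delta+2)\)-strong. Suppose \(\kappa\) is strong and \(A\subseteq \kappa\) satisfies \(V_\kappa\subseteq\HOD_A\). Then \(V=\HOD_A\), and \(V\) is a generic extension of \(\HOD\) by a partial order of size at most \((2^\kappa)^+\).
\end{thm}

Such a set \(A\) always exists, since one can code \(V_\kappa\) by a subset of \(\kappa\). The second of the two hypotheses is much weaker than a Woodin cardinal in consistency strength, so the theorem applies in settings where the Ultrapower Axiom is known to be consistent.

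Goldberg asked whether, under the Ultrapower Axiom, a measurable, strong, or supercompact cardinal \(\lambda\) can have the property that \(V\neq\HOD_x\) for all \(x\in V_\lambda\); see \cite{Kaplan}. He showed that an extendible cardinal cannot \cite{Uniq}. Kaplan \cite{Kaplan} recently showed by forcing that a measurable or strong cardinal can. Theorem \ref{main} settles the supercompact case. It also answers the question in \cite[Section 6.2]{UA} of whether \(\HOD\) computes the successor of a supercompact cardinal.

\begin{cor}[Ultrapower Axiom]\label{small}
If \(\lambda\) is strongly compact, then \(V=\HOD_x\) for some \(x\in V_\lambda\), and \(V\) is a generic extension of \(\HOD\) by a partial order in \(V_\lambda\). In particular \((\lambda^+)^{\HOD}=\lambda^+\).
\end{cor}

The bound on the parameter in Theorem \ref{main} is optimal. Kaplan's example for a strong cardinal is built over the minimal model with one strong cardinal, where the hypothesis of Theorem \ref{main} fails, but his method adapts to our setting.

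\begin{thm}\label{sharp}
Suppose there is an iterable Mitchell--Steel model of \textnormal{ZFC} with a proper class of strong cardinals. Then it is consistent that the Ultrapower Axiom holds, there is a proper class of strong cardinals, and \(V\neq\HOD_x\) for all \(x\in V_\kappa\), where \(\kappa\) is the least strong cardinal.
\end{thm}

The proof in \cite{SO} uses supercompactness to put every set into the ultrapower by an ultrafilter, and ultrafilters are ordinal definable because the seed order wellorders them. A strong cardinal only supplies extenders. We therefore need an analog for extenders of the linearity of the Mitchell order on normal and Dodd solid ultrafilters \cite[Theorems 1.1 and 1.2]{SO}. The following is a special case of Theorem \ref{mitchell}.

\begin{thm}[Ultrapower Axiom]\label{mitchellintro}
Suppose \(\kappa<\delta\) and \(\delta\) is inaccessible. Consider the extenders \(E\) with critical point \(\kappa\) and support \(V_{\delta+1}\) such that \(\Ult(V,E)\) contains \(V_{\delta+1}\) and satisfies that \(\delta\) is \((\delta+2)\)-strong and \(2^\delta=\delta^+\). These extenders are wellordered by the Mitchell order.
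\end{thm}

The main step is to show that such an extender is determined by the set \(V_{\delta+2}\cap\Ult(V,E)\). This is a local form of Goldberg's theorem \cite{Uniq} that under the Ultrapower Axiom, an elementary embedding of \(V\) is determined by its target model. From that paper we borrow the idea of passing to a hull that is finitely generated over both embeddings. Our two target models may differ above rank \(\delta+2\), so the rest of the argument is different. The second step is to use the measures on \(\delta\) to show that \(V_{\delta+2}\cap\Ult(V,E)\) is determined by a single ordinal. This ordinal plays the role of the index of an extender on a Mitchell--Steel sequence \cite{MS}.

We do not know whether one strong cardinal, with no large cardinals above it, suffices for Theorem \ref{main}. We return to this at the end of the paper.

The paper is organized as follows. Section \ref{prelim} lists the results we quote. Section \ref{sums} proves a lemma in ZFC relating the Ketonen order to hulls, and Section \ref{uniqueness} derives from it the uniqueness theorem for extenders. In Section \ref{mitchellsection} we prove Theorem \ref{mitchellintro} and apply it to \(\HOD\), obtaining the strongly compact case of Theorem \ref{main}. Section \ref{goodsection} proves the other case. Section \ref{independence} proves Theorem \ref{sharp}, and Section \ref{questions} lists some open problems.

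\section{The Ketonen Order}\label{prelim}
For an ordinal \(\alpha\), let \(\Un(\alpha)\) be the set of countably complete ultrafilters on \(\alpha\), including the principal ones. The ultrapower by \(U\) is written \(j_U:V\to M_U\). We call \(D\) a {\it factor} of \(W\) if \(j_W=e\circ j_D\) for some internal ultrapower embedding \(e\) of \(M_D\).

\begin{defn}
For \(U,W\in\Un(\alpha)\), we set \(U\ke W\) if there are \(I\in W\) and \(D_\xi\in\Un(\xi)\), for \(\xi\in I\), such that for all \(X\subseteq\alpha\),
\[X\in U\iff\{\xi\in I: X\cap\xi\in D_\xi\}\in W.\]
\end{defn}

This is the {\it Ketonen order}. In \cite[Section 7]{SO} it is called the \(E\)-order, and it is shown there to agree with the seed order under the Ultrapower Axiom. The three theorems of this section are due to Goldberg. For the first, see \cite[Sections 6--8]{SO} or \cite[Section 2]{SC}.

\begin{thm}[Ultrapower Axiom]\label{ketonen}
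Suppose \(\alpha\) is an ordinal.
\begin{enumerate}[(1)]
\item The Ketonen order wellorders \(\Un(\alpha)\).
\item Suppose \(W\in\Un(\alpha)\) and \(D\) is a countably complete ultrafilter. Let \(t_D(W)\) be the least \(Z\in j_D(\Un(\alpha))\), in the Ketonen order of \(M_D\), such that \(j_D^{-1}[Z]=W\). Then \(\Ult(M_D,t_D(W))\) is an internal ultrapower of \(M_W\). If \(D\) is a nonprincipal factor of \(W\), then \(t_D(W)\neq j_D(W)\).
\end{enumerate}
\end{thm}

For the second, see \cite{SC}, \cite[Theorem 1.6 and Section 3.2]{SO}, and \cite{UA}.

\begin{thm}[Ultrapower Axiom]\label{supercompact}
The least strongly compact cardinal is supercompact. If \(\lambda\) is supercompact, then \(2^\lambda=\lambda^+\), and \(V=\HOD_B\) for every \(B\subseteq\lambda\) such that \(V_\lambda\subseteq\HOD_B\).
\end{thm}

The third is a form of the Irreducibility Theorem \cite[Section 8.2]{UA}. We use it only in Proposition \ref{manygood}, which is not needed if there is a strongly compact cardinal or if GCH holds.

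\begin{thm}[Ultrapower Axiom]\label{irreducibility}
Suppose \(\delta\) is inaccessible and \(W\) is a countably complete ultrafilter with no nonprincipal factor on a cardinal less than \(\delta\). Then \(M_W\) is closed under sequences of length less than \(\delta\).
\end{thm}

\section{Sums of Ultrafilters}\label{sums}
In this section we work in ZFC. We show that if two embeddings yield different ultrafilters from the same ordinal, and these are comparable in the Ketonen order, then the two hulls of that ordinal must differ. The argument is a relative of the proof of the minimality of definable embeddings in \cite[Section 6]{SO}.

We identify \([\alpha]^n\) with the set of strictly decreasing sequences of length \(n\) from \(\alpha\). For \(X\subseteq[\alpha]^{n+1}\) and \(\xi<\alpha\), let \(X_\xi=\{s\in[\xi]^n:\xi^\frown s\in X\}\).

\begin{defn}
The only {\it \(0\)-sum on \(\alpha\)} is the principal ultrafilter on \([\alpha]^0\). An {\it \((n+1)\)-sum on \(\alpha\)} is an ultrafilter of the form
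\[\textstyle\sum_Z S_\xi=\{X\subseteq[\alpha]^{n+1}:\{\xi<\alpha: X_\xi\in S_\xi\}\in Z\},\]
where \(Z\in\Un(\alpha)\) and \(S_\xi\) is an \(n\)-sum on \(\xi\) for \(Z\)-almost all \(\xi\). A {\it sum} is an \(n\)-sum for some \(n\).

The {\it projection} of an ultrafilter on \([\alpha]^{n+1}\) is its image under the map that deletes the last entry. A {\it tower on \(\alpha\)} is a sequence \(\langle S_n:n<\omega\rangle\) such that for all \(n\), \(S_n\) is an \(n\)-sum on \(\alpha\) and \(S_{n+1}\) projects to \(S_n\).
\end{defn}

Every sum is countably complete. The next lemma restates the wellfoundedness of internal iterations of length \(\omega\).

\begin{lma}\label{notower}
No ordinal carries a tower.
\end{lma}
\begin{proof}
Let \(\alpha\) be the least counterexample, and let \(\langle S_n:n<\omega\rangle\) be a tower on \(\alpha\). For \(n\geq 1\), the ultrafilters \(S_n\) all have the same image \(Z\) under the first coordinate map. So we may write \(S_{n+1}=\sum_Z S_{n,\xi}\).

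Let \(T_{n,\xi}\) be the projection of \(S_{n+1,\xi}\). The projection of \(S_{n+2}\) is \(\sum_Z T_{n,\xi}\), so \(\sum_Z T_{n,\xi}=\sum_Z S_{n,\xi}\). It follows that \(T_{n,\xi}=S_{n,\xi}\) for \(Z\)-almost all \(\xi\). Otherwise we could choose \(X_\xi\in T_{n,\xi}\setminus S_{n,\xi}\) for almost all \(\xi\), and the set with these sections would distinguish the two sums. By countable completeness, there is some \(\xi<\alpha\) such that \(\langle S_{n,\xi}:n<\omega\rangle\) is a tower on \(\xi\). This contradicts the minimality of \(\alpha\).
\end{proof}

\begin{lma}\label{key}
Suppose \(j_0:V\to M_0\) and \(j_1:V\to M_1\) are elementary embeddings into inner models, and \(b<\min\{j_0(\kappa),j_1(\kappa)\}\). For \(i=0,1\), let
\[U_i=\{X\subseteq\kappa: b\in j_i(X)\},\qquad H_i=\{j_i(f)(b): f:\kappa\to V\}.\]
Assume that \(M_0\) and \(M_1\) have the same subsets of \(b\) and, for each \(n\), the same \(n\)-sums on \(b\). If each of these sums that belongs to \(H_1\) also belongs to \(H_0\), then \(U_0\not\ke U_1\).
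\end{lma}
\begin{proof}
Suppose \(\vec D\) witnesses \(U_0\ke U_1\), and let \(Z=j_1(\vec D)(b)\). Then \(Z\in H_1\), the model \(M_1\) satisfies \(Z\in\Un(b)\), and for all \(X\subseteq\kappa\),
\begin{equation}\label{transfer}
b\in j_0(X)\iff j_1(X)\cap b\in Z.
\end{equation}

We define by recursion \(n\)-sums \(S_n\in H_1\) on \(b\), starting from the \(0\)-sum \(S_0\). Given \(S_n\), our hypothesis yields a function \(g_n\) such that \(S_n=j_0(g_n)(b)\). Since \(S_n\) is an \(n\)-sum on \(b\) in \(M_0\), we can apply (\ref{transfer}) to the set of \(\xi<\kappa\) such that \(g_n(\xi)\) is an \(n\)-sum on \(\xi\). We find that in \(M_1\), for \(Z\)-almost all \(\xi\), \(j_1(g_n)(\xi)\) is an \(n\)-sum on \(\xi\). Working in \(M_1\), set
\[\textstyle S_{n+1}=\sum_Z j_1(g_n)(\xi).\]
This belongs to \(H_1\), because \(H_1\prec M_1\) and \(H_1\) contains \(b\), \(Z\), and \(j_1(g_n)\).

We check by induction that \(S_{n+1}\) projects to \(S_n\). This is trivial for \(n=0\). Suppose it holds for \(n\). It then holds in \(M_0\) as well as in \(M_1\). Applying (\ref{transfer}) to the set of \(\xi\) such that \(g_{n+1}(\xi)\) projects to \(g_n(\xi)\), we see that \(j_1(g_{n+1})(\xi)\) projects to \(j_1(g_n)(\xi)\) for \(Z\)-almost all \(\xi\). Therefore \(S_{n+2}\) projects to \(S_{n+1}\).

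Finally, write \(S_n=j_1(h_n)(b)\). The sequence \(\langle S_n:n<\omega\rangle\) is computed from \(b\) and \(j_1(\langle h_n:n<\omega\rangle)\), so it belongs to \(M_1\). It is a tower there, contrary to Lemma \ref{notower}.
\end{proof}

\section{The Uniqueness of Strong Extenders}\label{uniqueness}
Throughout this section, \(\kappa<\delta\) and \(\delta\) is inaccessible. We use a flat pairing function, so that \(V_{\delta+1}\) is closed under pairs.

\begin{defn}
Suppose \(j:V\to M\) has critical point \(\kappa\), \(j(\kappa)>\delta\), and \(V_{\delta+1}\subseteq M\). The function \(E\) defined on \(X\subseteq V_\kappa\) by
\[E(X)=j(X)\cap V_{\delta+1}\]
is called a {\it \((\kappa,\delta)\)-strong extender}. Its ultrapower \(j_E:V\to M_E\) is obtained by collapsing the elementary substructure \(\{j(f)(a): f:V_\kappa\to V,\ a\in V_{\delta+1}\}\) of \(M\).
\end{defn}

We recall some standard facts. The notion is first order, and \(j_E\) depends only on \(E\). The model \(M_E\) contains \(V_{\delta+1}\), and the factor map from \(M_E\) to \(M\) is the identity on \(V_{\delta+1}\). Thus \(E(X)=j_E(X)\cap V_{\delta+1}\) belongs to \(M_E\) for each \(X\). On the other hand \(E\notin M_E\), since from \(E\) one can compute a map of \(V_{\delta+1}\) onto \(j_E(\kappa)\), which is inaccessible in \(M_E\). Note also that every function from \(V_{\kappa+1}\) to \(V_{\delta+1}\) is coded by an element of \(V_{\delta+1}\), and so belongs to \(M_E\).

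For \(\xi<j_E(\kappa)\), let
\[H_E(\xi)=\{j_E(f)(\xi): f:\kappa\to V\}.\]
This is an elementary substructure of \(M_E\) that includes the range of \(j_E\).

\begin{lma}\label{hulls}
Suppose \(E\) is a \((\kappa,\delta)\)-strong extender, and let \(\beta=(2^\delta)^{M_E}\). Every subset of \(M_E\) of cardinality at most \(2^\kappa\) is included in \(H_E(\xi)\) for some \(\xi<\beta\).
\end{lma}
\begin{proof}
We have \(\beta<j_E(\kappa)\). Since \(\beta\) is closed under G\"odel pairing, the union of the \(H_E(\xi)\) for \(\xi<\beta\) is directed, and hence is an elementary substructure of \(M_E\). This union contains \(\delta\), so it contains a surjection from \(\beta\) onto \(V_{\delta+1}\). As it also includes \(\beta\), it includes \(V_{\delta+1}\), and therefore it is all of \(M_E\).

Now consider a set \(\{j_E(f_y)(a_y):y\in V_{\kappa+1}\}\), where each \(a_y\in V_{\delta+1}\). The function \(s\) sending \(y\) to \(a_y\) belongs to \(M_E\). Fix \(\xi<\beta\) such that \(\kappa,s\in H_E(\xi)\). Each \(y\in V_{\kappa+1}\) equals \(j_E(y)\cap V_\kappa\), and so belongs to \(H_E(\xi)\). Hence \(H_E(\xi)\) contains each \(a_y\), and so each \(j_E(f_y)(a_y)\).
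\end{proof}

The following condition ensures that the ultrafilters to which we apply Lemma \ref{key} are coded in \(V_{\delta+2}\). It holds trivially if \(2^\delta=\delta^+\).

\begin{defn}
A cardinal \(\delta\) is {\it clear} if every countably complete ultrafilter on an ordinal less than \(2^\delta\) contains a set of cardinality at most \(\delta\).
\end{defn}

\begin{thm}[Ultrapower Axiom]\label{unique}
Suppose \(E_0\) and \(E_1\) are \((\kappa,\delta)\)-strong extenders and \(\delta\) is clear in both of their ultrapowers. If \(V_{\delta+2}\cap M_{E_0}=V_{\delta+2}\cap M_{E_1}\), then \(E_0=E_1\).
\end{thm}
\begin{proof}
Write \(j_i\), \(M_i\), and \(H_i(\xi)\) for \(j_{E_i}\), \(M_{E_i}\), and \(H_{E_i}(\xi)\). The two models contain the same relations on \(V_{\delta+1}\). So they assign the same value \(\beta\) to \(2^\delta\), and they have the same collection \(\mathcal P\) of sets of hereditary cardinality at most \(\beta\).

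We first show that they share the relevant ultrafilters. Suppose that in \(M_i\), \(\langle S_\xi:\xi\in J\rangle\) is a sequence indexed by a subset of \(\beta\), and each \(S_\xi\) is a countably complete ultrafilter on a set \([\alpha]^n\) with \(\alpha<\beta\). Working in \(M_i\), choose \(T_\xi\in S_\xi\) of cardinality at most \(\delta\). The sequence \(\langle S_\xi\cap P(T_\xi):\xi\in J\rangle\) belongs to \(\mathcal P\). So do the sequence of underlying sets, all subsets of these sets, and all countable sequences of such subsets that lie in either model. It follows that \(\langle S_\xi:\xi\in J\rangle\) belongs to \(M_{1-i}\) and is a sequence of countably complete ultrafilters there. By induction on \(n\), the two models therefore have the same \(n\)-sums on each ordinal less than \(\beta\).

For \(f:\kappa\to V_\kappa\), let \(z^i_f\) be the restriction of \(j_i(f)\) to the set of \(\xi<\beta\) such that \(j_i(f)(\xi)\) is a sum on \(\xi\) in \(M_i\). By the previous paragraph, \(z^i_f\in M_{1-i}\). There are only \(2^\kappa\) functions \(f\). So by Lemma \ref{hulls}, there are ordinals \(c_0,c_1<\beta\) such that for all \(f\),
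\[z^1_f\in H_0(c_0)\quad\text{and}\quad z^0_f\in H_1(c_1).\]

Fix \(\zeta<\beta\), and let \(b<\beta\) be the G\"odel code of the triple \((\zeta,c_0,c_1)\). Thus \(H_i(c_i)\subseteq H_i(b)\). Suppose \(S\in H_i(b)\) is a sum on \(b\). Since \(S\in j_i(V_\kappa)\), there is a function \(f:\kappa\to V_\kappa\) such that \(S=j_i(f)(b)=z^i_f(b)\). Both \(z^i_f\) and \(b\) belong to \(H_{1-i}(b)\), so \(S\in H_{1-i}(b)\).

Let \(U_i=\{X\subseteq\kappa:b\in j_i(X)\}\). We have verified the hypotheses of Lemma \ref{key} in both directions, so \(U_0\not\ke U_1\) and \(U_1\not\ke U_0\). By Theorem \ref{ketonen}, \(U_0=U_1\). The ordinal \(\zeta\) is obtained from \(b\) by a fixed decoding function. Hence \(\zeta\in j_0(X)\) if and only if \(\zeta\in j_1(X)\), for every \(X\subseteq\kappa\).

As \(\zeta\) was arbitrary, \(j_0(X)\cap\beta=j_1(X)\cap\beta\) for all \(X\subseteq\kappa\). By Lemma \ref{hulls}, the map sending \(j_0(f)(\xi)\) to \(j_1(f)(\xi)\), for \(f:\kappa\to V\) and \(\xi<\beta\), is then an isomorphism from \(M_0\) onto \(M_1\). It must be the identity, so \(j_0=j_1\) and \(E_0=E_1\).
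\end{proof}

\section{The Mitchell Order}\label{mitchellsection}
For extenders, \(E_0\mo E_1\) means that \(E_0\in M_{E_1}\). To deduce linearity from Theorem \ref{unique}, we must arrange that the sets \(V_{\delta+2}\cap M_E\) are nested. This is the purpose of the next definition, whose first part is a variant of the capturing properties studied in \cite{HH}.

\begin{defn}
An inaccessible cardinal \(\delta\) is {\it capturing} if every element of \(V_{\delta+2}\) belongs to \(j_D(V_\delta)\) for some \(D\in\Un(\delta)\). It is {\it good} if it is capturing and clear.
\end{defn}

The following argument goes back to Solovay.

\begin{lma}\label{strongcapturing}
If \(\delta\) is \((\delta+2)\)-strong, then \(\delta\) is capturing.
\end{lma}
\begin{proof}
Let \(i:V\to N\) have critical point \(\delta\), with \(V_{\delta+2}\subseteq N\), and fix \(X\subseteq V_{\delta+1}\). Let \(D\) be the ultrafilter on \(V_\delta\) derived from \(i\) using \((\delta,X)\), and let \(k:M_D\to N\) be the factor map. Then \(k(\delta)=\delta\), so \(k\) fixes every element of \(V_{\delta+1}\). The preimage of \(X\) under \(k\) is a subset of \(V_{\delta+1}\), and therefore it is \(X\) itself. Thus \(X\in j_D(V_\delta)\). Finally, \(D\) is isomorphic to an ultrafilter on \(\delta\).
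\end{proof}

\begin{lma}\label{counting}
Suppose \(\delta\) is inaccessible, \(M\) is an inner model of \textnormal{ZFC} with \(V_{\delta+1}\subseteq M\), and \(D\in\Un(\delta)\cap M\). Then \(M\) correctly computes \(j_D(V_\delta)\) and the set of Ketonen predecessors of \(D\). In \(M\), both sets have cardinality at most \(2^\delta\).
\end{lma}
\begin{proof}
The first set is the transitive collapse of the ultrapower of \(V_\delta\) by \(D\). Each element of the second is determined by \(D\) and a sequence of ultrafilters on ordinals less than \(\delta\). So both sets are computed from \(D\) and the functions from \(\delta\) to \(V_\delta\), all of which belong to \(M\).
\end{proof}

In particular, if \(E\) is a \((\kappa,\delta)\)-strong extender, then \(\Un(\delta)\cap M_E\) is an initial segment of the Ketonen order on \(\Un(\delta)\).

\begin{defn}[Ultrapower Axiom]
Suppose \(\kappa<\delta\) and \(\delta\) is inaccessible. Let \(\mathcal E(\kappa,\delta)\) be the set of \((\kappa,\delta)\)-strong extenders \(E\) such that \(\delta\) is good in \(M_E\). The {\it index} \(\eta(E)\) of such an extender is the ordertype of \(\Un(\delta)\cap M_E\) in the Ketonen order.
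\end{defn}

\begin{thm}[Ultrapower Axiom]\label{mitchell}
Suppose \(E_0,E_1\in\mathcal E(\kappa,\delta)\). Then \(E_0=E_1\) if and only if \(\eta(E_0)=\eta(E_1)\), and \(E_0\mo E_1\) if and only if \(\eta(E_0)<\eta(E_1)\). In particular, the Mitchell order wellorders \(\mathcal E(\kappa,\delta)\).
\end{thm}
\begin{proof}
For an ordinal \(\eta\), let \(R_\eta\) be the union of the sets \(j_D(V_\delta)\), where \(D\) ranges over the first \(\eta\) elements of \(\Un(\delta)\). If \(E\in\mathcal E(\kappa,\delta)\), then
\begin{equation}\label{trace}
V_{\delta+2}\cap M_E=V_{\delta+2}\cap R_{\eta(E)}.
\end{equation}
The inclusion from right to left follows from Lemma \ref{counting}. The other inclusion follows from the same lemma and the fact that \(\delta\) is capturing in \(M_E\). By (\ref{trace}) and Theorem \ref{unique}, extenders with the same index are equal.

Suppose \(\eta(E_0)<\eta(E_1)\). The element of \(\Un(\delta)\) of rank \(\eta(E_0)\) belongs to \(M_{E_1}\). By Lemma \ref{counting}, \(M_{E_1}\) therefore contains \(R_{\eta(E_0)}\) and a surjection \(\pi\) from \(V_{\delta+1}\) onto this set. By (\ref{trace}), the range of \(E_0\) is included in \(R_{\eta(E_0)}\). So \(E_0=\pi\circ s\) for some \(s:V_{\kappa+1}\to V_{\delta+1}\). Since \(s\in M_{E_1}\), we have \(E_0\in M_{E_1}\).

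Conversely, suppose \(E_0\in M_{E_1}\) but \(\eta(E_1)\leq\eta(E_0)\). Then \(E_0\) is coded by an element of \(V_{\delta+2}\cap M_{E_1}\), and by (\ref{trace}) this code belongs to \(M_{E_0}\). This contradicts that \(E_0\notin M_{E_0}\).
\end{proof}

Theorem \ref{mitchellintro} follows, by Lemma \ref{strongcapturing} applied in the ultrapowers.

\subsection{Application: HOD}
\begin{thm}[Ultrapower Axiom]\label{local}
Suppose \(\kappa\) is strong and \(V_\kappa\subseteq\HOD_A\), where \(A\subseteq\kappa\). If \(\delta>\kappa\) is good, then \(V_{\delta+1}\subseteq\HOD_A\).
\end{thm}
\begin{proof}
Let \(\theta=2^\delta+\omega\). Fix \(j:V\to M\) with critical point \(\kappa\) such that \(j(\kappa)>\theta\) and \(V_\theta\subseteq M\). Then \(\delta\) is good in \(M\). Let \(E\) be the \((\kappa,\delta)\)-strong extender derived from \(j\). The factor map from \(M_E\) to \(M\) fixes \(\delta\), so \(\delta\) is good in \(M_E\), and \(E\in\mathcal E(\kappa,\delta)\). By Theorem \ref{mitchell}, \(E\) is definable from the ordinals \(\kappa\), \(\delta\), and \(\eta(E)\).

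Let \(w\) be a wellorder of \(V_\kappa\) that is ordinal definable from \(A\). Then \(j_E(w)\) is also ordinal definable from \(A\). It wellorders \(j_E(V_\kappa)\), which includes the transitive set \(V_{\delta+1}\). Hence \(V_{\delta+1}\subseteq\HOD_A\).
\end{proof}

\begin{cor}[Ultrapower Axiom]\label{compactcase}
Assume there is a strongly compact cardinal. If \(\kappa\) is strong and \(V_\kappa\subseteq\HOD_A\), where \(A\subseteq\kappa\), then \(V=\HOD_A\).
\end{cor}
\begin{proof}
By Theorem \ref{supercompact}, there is a supercompact cardinal \(\lambda\), and we are done if \(\lambda=\kappa\). Otherwise we claim \(V_{\lambda+1}\subseteq\HOD_A\). This is immediate if \(\lambda<\kappa\). If \(\lambda>\kappa\), it follows from Theorem \ref{local}: the cardinal \(\lambda\) is capturing by Lemma \ref{strongcapturing}, and it is clear because \(2^\lambda=\lambda^+\).

Now let \(B\subseteq\lambda\) code \(V_\lambda\). Then \(B\in\HOD_A\), and \(V=\HOD_B\) by Theorem \ref{supercompact}. So \(V=\HOD_A\).
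\end{proof}

\section{Good Cardinals}\label{goodsection}
Under GCH, every \((\delta+2)\)-strong cardinal \(\delta\) is good, and the remaining case of Theorem \ref{main} follows directly from Theorem \ref{local}. In this section we remove the need for GCH.

\begin{prp}[Ultrapower Axiom]\label{manygood}
Suppose there is a proper class of capturing cardinals and there is no supercompact cardinal. Then there is a proper class of good cardinals.
\end{prp}
\begin{proof}
There are arbitrarily large singular cardinals \(\lambda\) such that every \(\mu<\lambda\) fails to be \(\gamma\)-supercompact for some \(\gamma<\lambda\). Fix one, and let \(\delta\) be the least capturing cardinal above \(\lambda\). We show that \(\delta\) is clear.

Suppose not. Then for some \(\alpha<2^\delta\), there is an ultrafilter \(W\in\Un(\alpha)\) containing no set of cardinality at most \(\delta\). Take \(W\) to be the least such ultrafilter in the Ketonen order.

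We claim that \(t_D(W)=j_D(W)\) for all \(D\in\Un(\delta)\). Suppose \(Z\in j_D(\Un(\alpha))\) and \(j_D^{-1}[Z]=W\). Any subset of \(j_D(\alpha)\) that has cardinality at most \(j_D(\delta)\) in \(M_D\) is represented by a sequence \(\langle T_\xi:\xi<\delta\rangle\) of subsets of \(\alpha\) of cardinality at most \(\delta\). It is therefore included in \(j_D(\bigcup_\xi T_\xi)\), and \(\bigcup_\xi T_\xi\notin W\). So \(Z\) contains no such set. By the minimality of \(j_D(W)\) in \(M_D\), either \(Z=j_D(W)\) or \(j_D(W)\ke Z\) there. Since \(j_D^{-1}[j_D(W)]=W\), the claim follows.

By Theorem \ref{ketonen}, the claim has two consequences. First, \(W\) has no nonprincipal factor on \(\delta\). Second, for all \(D\in\Un(\delta)\),
\[j_D(M_W)=\Ult(M_D,j_D(W))\subseteq M_W.\]
By the first and Theorem \ref{irreducibility}, \(M_W\) is closed under sequences of length less than \(\delta\), so \(V_\delta\in M_W\). By the second, \(j_D(V_\delta)\in M_W\) for all \(D\in\Un(\delta)\). Since \(\delta\) is capturing, \(V_{\delta+2}\subseteq M_W\), and so \(\delta\) is capturing in \(M_W\).

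Let \(\mu\) be the critical point of \(j_W\). Since \(\mu\) is inaccessible and \(\mu\leq\alpha<2^\delta\), we have \(\mu\leq\delta\). Hence \(j_W(\delta)>\delta\), by Kunen's theorem that there is no nontrivial elementary embedding of \(V_{\delta+2}\) into itself.

If \(\mu>\lambda\), then \(M_W\) has a capturing cardinal strictly between \(j_W(\lambda)\) and \(j_W(\delta)\), contrary to the minimality of \(\delta\). Since \(\lambda\) is singular, it follows that \(\mu<\lambda\). But \(M_W\) is closed under \(\lambda\)-sequences, so \(\mu\) is \(\lambda\)-supercompact \cite[Proposition 23.15]{Kanamori}. This contradicts the choice of \(\lambda\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If there is a strongly compact cardinal, then \(V=\HOD_A\) by Corollary \ref{compactcase}. Otherwise Lemma \ref{strongcapturing} and Proposition \ref{manygood} give a proper class of good cardinals, and \(V=\HOD_A\) by Theorem \ref{local}.

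By Vop\v{e}nka's theorem, \(\HOD_A\) is a generic extension of \(\HOD\) by a copy of the algebra of ordinal definable subsets of \(P(\kappa)\). This algebra has size at most \(2^{2^\kappa}\). By Lemma \ref{counting}, the Ketonen order on \(\Un(\kappa)\) has length at most \((2^\kappa)^+\), and \(|j_D(V_\kappa)|\leq 2^\kappa\) for each \(D\in\Un(\kappa)\). Since \(\kappa\) is capturing, \(2^{2^\kappa}=(2^\kappa)^+\).
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
There is a supercompact cardinal less than or equal to \(\lambda\), and every supercompact cardinal is a limit of strong cardinals. So the least strong cardinal \(\kappa\) satisfies \((2^\kappa)^+<\lambda\). Apply Theorem \ref{main} to \(\kappa\).
\end{proof}

Recall that the Ground Axiom says that \(V\) is not a set-generic extension of any proper inner model of ZFC. The following is immediate from Theorem \ref{main}.

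\begin{cor}[Ultrapower Axiom]
Assume there is a proper class of strong cardinals, and let \(\kappa\) be the least one. Then \(V=\HOD\) if and only if \(V_\kappa\subseteq\HOD\). Moreover, the Ground Axiom implies \(V=\HOD\).
\end{cor}

\section{An independence result}\label{independence}
In this section we prove Theorem \ref{sharp}. The forcing is a discrete product, and the idea of using such a product together with a fusion argument to preserve the Ultrapower Axiom is Kaplan's \cite{Kaplan}. He spaces the coordinates according to a nonoverlapping extender sequence. We space them using elementary submodels, which permits overlapping extenders in the ground model.

\begin{defn}
An ultrapower embedding \(j:V\to M\) with critical point \(\alpha\) is {\it solid} if there is an ordinal \(\nu\), with \(\alpha\leq\nu<j(\alpha)\), such that:
\begin{enumerate}[(1)]
\item every element of \(M\) has the form \(j(f)(a)\) with \(a\in[\nu+1]^{<\omega}\);
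\item the extender \(F=\langle j(X)\cap[\nu]^{<\omega}:X\subseteq[\alpha]^{<\omega}\rangle\) belongs to \(M\).
\end{enumerate}
Let (S) be the statement that every ultrapower embedding is a finite internal iteration of solid embeddings.
\end{defn}

Iterable Mitchell--Steel models of ZFC satisfy the Ultrapower Axiom and (S); see \cite[Sections 1, 8, and 10]{SO} and \cite{Schlutzenberg}. Indeed, in these models every countably complete ultrafilter factors into finitely many irreducible ones. By theorems of Schlutzenberg and Steel, each irreducible ultrafilter is equivalent to a Dodd solid ultrafilter \(U\) whose space is its critical point. The embedding \(j_U\) is then solid, with \(\nu=\max\,[\mathrm{id}]_U\).

\begin{thm}[Ultrapower Axiom]\label{forcing}
Assume \textnormal{(S)}, and assume there is a strong cardinal. Then there is a set-generic extension, preserving the Ultrapower Axiom and all strong cardinals, in which some strong cardinal \(\kappa\) satisfies \(V\neq\HOD_x\) for all \(x\in V_\kappa\).
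\end{thm}

We begin by adding a Cohen real. By the L\'evy--Solovay theorem this preserves the hypotheses and all strong cardinals. So we may assume that \(V=V_0[c]\), where \(c\) is a Cohen real over \(V_0\).

Let \(\kappa\) be the least strong cardinal. A cardinal that is strong in \(V_\kappa\) is strong in \(V\), so \(V_\kappa\) satisfies that there are no strong cardinals. Let
\[C=\{\gamma<\kappa:V_\gamma\prec V_\kappa\},\qquad I=\{\gamma^+:\gamma\text{ is a successor point of }C\}.\]
The elements of \(C\) are fixed points of the beth function, and its successor points are not inaccessible. Let \(\Po\) be the full support product \(\prod_{\rho\in I}\Add(\rho,1)\). We write \(\Po_{<\xi}\), \(\Po_{\leq\xi}\), and \(\Po_{>\xi}\) for the obvious subproducts.

Call \(\xi<\kappa\) {\it free} if it lies in no interval \([\gamma,\gamma^+]\) with \(\gamma\) a successor point of \(C\). If \(\xi\) is free and \(\gamma\) is the least successor point of \(C\) above \(\xi\), then \(|\Po_{\leq\xi}|<\gamma\), and \(\Po_{>\xi}\) is closed under descending sequences of length at most \(\gamma\).

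\begin{lma}\label{fusion}
Suppose \(j:V\to M\) is the ultrapower by a countably complete ultrafilter or by an extender. If \(\mathcal D\in M\) is a dense open subset of \(j(\Po)\), then \(j^{-1}[\mathcal D]\) is dense in \(\Po\).
\end{lma}
\begin{proof}
If \(j\) is an extender embedding, then \(\mathcal D\) lies in the range of the factor map of some derived ultrapower. So it suffices to treat ultrafilters. The conclusion is preserved under internal iteration, so by (S) and elementarity, we may assume \(j\) is solid. Let \(\alpha\), \(\nu\), and \(F\) be as in the definition. If \(\alpha>\kappa\), then \(j\) fixes \(\Po\) pointwise and there is nothing to prove. Assume \(\alpha\leq\kappa\).

We claim that \(j(C)\cap(\alpha,\nu]=\emptyset\). Suppose \(\gamma\) belongs to this set. Given \(\xi\in(\alpha,\gamma)\), let \(\xi'=(|V_\xi|^+)^M\), so that \(\xi'<\gamma\). The factor map from \(\Ult(V,F\rest\xi')\) to \(M\) is the identity on \(\xi'\), so this ultrapower includes \(V_\xi^M\). Since \(F\in M\) and \(V_{\alpha+1}\subseteq M\), the extender \(F\rest\xi'\) belongs to \(V_\gamma^M\) and witnesses there that \(\alpha\) is \(\xi\)-strong. Thus \(\alpha\) is strong in \(V_\gamma^M\). This is impossible, since \(V_\gamma^M\prec j(V_\kappa)\).

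As \(\alpha\) is inaccessible in \(M\), the claim implies that every ordinal in \([\alpha,\nu]\) is free in the sense of \(M\). In particular, \(j(\Po)_{\leq\nu}=\Po_{<\alpha}\). Write \(\mathcal D=j(f)(a)\), where \(a\in[\nu+1]^n\) has maximum \(\nu\), and \(f(u)\) is dense open in \(\Po\) for each \(u\in[\alpha]^n\).

Fix \(p\in\Po\). We extend \(p\) in stages indexed by the free ordinals \(\xi<\alpha\), taking coordinatewise unions at limits. At stage \(\xi\) we extend only the coordinates above \(\xi\), to obtain a condition \(q\) with the following property:
\begin{quote}
\((*)_\xi\) For every \(u\in[\alpha]^n\) with maximum \(\xi\), there are densely many \(r\in\Po_{\leq\xi}\) such that \(r\cup q\rest(\xi,\kappa)\in f(u)\).
\end{quote}
This is possible because the closure of \(\Po_{>\xi}\) exceeds the number of pairs \((u,r)\). The coordinate \(\gamma^+\) is changed only at stages below \(\gamma\), so the unions are conditions. The final condition \(q\leq p\) satisfies \((*)_\xi\) for all free \(\xi<\alpha\), since the sets \(f(u)\) are open.

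Now apply \(j\), taking \(\xi=\nu\) and \(u=a\). We obtain \(r\leq q\rest\alpha\) in \(\Po_{<\alpha}\) such that \(r\cup j(q)\rest(\nu,j(\kappa))\in\mathcal D\). Let \(q'=r\cup q\rest[\alpha,\kappa)\). Then \(q'\leq q\) and \(j(q')\rest(\nu+1)=r\), so \(j(q')\in\mathcal D\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{forcing}]
Let \(G\subseteq\Po\) be generic. For any \(j:V\to M\) as in Lemma \ref{fusion}, the set \(j[G]\) generates an \(M\)-generic filter \(H\), and so \(j\) lifts to an embedding from \(V[G]\) to \(M[H]\).

We first show that strong cardinals are preserved. Suppose \(j\) is an extender embedding with critical point \(\kappa\) and \(V_\theta\subseteq M\), where \(\kappa<\theta=\beth_\theta<j(\kappa)\). Then \(G=H\rest\kappa\) belongs to \(M[H]\), so \(V[G]_\theta\subseteq M[H]\). Hence \(\kappa\) is strong in \(V[G]\). Larger strong cardinals are preserved because \(\Po\) is small relative to them.

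Next we show that every ultrapower embedding of \(V[G]\) is such a lift. Suppose \(W\) is a countably complete ultrafilter of \(V[G]\) on an ordinal. The extension \(V_0\subseteq V[G]\) is obtained by Cohen forcing followed by countably closed forcing, so it has the \(\omega_1\)-approximation property \cite{Hamkins}. On any countable family of sets in \(V_0\), the ultrafilter \(W\) agrees with a principal ultrafilter. Therefore \(W\cap V_0\in V_0\). By the L\'evy--Solovay theorem, \(W\cap V_0\) generates an ultrafilter \(U\) of \(V\), and necessarily \(U=W\cap V\).

Given a name \(\dot X\) for a subset of the underlying ordinal, Lemma \ref{fusion} yields \(p\in G\) such that \(j_U(p)\) decides whether \([\mathrm{id}]_U\in j_U(\dot X)\). Hence either \(\dot X^G\) or its complement includes a set in \(U\). So \(U\) generates \(W\), and \(j_W\) is the lift of \(j_U\).

To verify the Ultrapower Axiom, take two such ultrafilters \(W_0\) and \(W_1\), generated by \(U_0\) and \(U_1\). In \(V\), there are internal ultrapower embeddings \(i_0:M_{U_0}\to N\) and \(i_1:M_{U_1}\to N\) such that \(i_0\circ j_{U_0}=i_1\circ j_{U_1}\). By Lemma \ref{fusion} applied in \(M_{U_n}\), the embedding \(i_n\) lifts to an internal ultrapower embedding of \(M_{U_n}[j_{W_n}(G)]\). It sends \(j_{W_n}(G)\) to the filter generated by \((i_n\circ j_{U_n})[G]\), and this filter does not depend on \(n\). So the two lifts form a comparison of \(W_0\) and \(W_1\).

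Finally, suppose \(x\in V[G]_\kappa\). By Easton's lemma, \(x\in V[G\rest(\xi+1)]\) for some free \(\xi<\kappa\). The forcing \(\Po_{>\xi}\) is weakly homogeneous, so every set of ordinals that is ordinal definable from \(x\) in \(V[G]\) belongs to \(V[G\rest(\xi+1)]\). The Cohen set added at the next coordinate does not. Hence \(V[G]\) satisfies \(V\neq\HOD_x\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Apply Theorem \ref{forcing} in the given model. The resulting cardinal \(\kappa\) is the least strong cardinal of the extension, since by Theorem \ref{main}, a smaller one would provide a set \(A\in V_\kappa\) with \(V=\HOD_A\).
\end{proof}

\section{Questions}\label{questions}
The main problem left open is whether the large cardinals above \(\kappa\) are needed in Theorem \ref{main}.

\begin{qst}
Assume the Ultrapower Axiom. If \(\kappa\) is strong, is there a set \(A\subseteq\kappa\) such that \(V=\HOD_A\)?
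\end{qst}

The proof of Theorem \ref{unique} makes no use of measures on \(\delta\). They are used to show that the sets \(V_{\delta+2}\cap M_E\) are nested, and we know of no substitute for them. The simplest test case seems to be the following.

\begin{qst}
Assume the Ultrapower Axiom and \textnormal{GCH}. Is the Mitchell order linear on the \((\kappa,\kappa^{++})\)-extenders whose ultrapowers contain \(V_{\kappa+2}\)?
\end{qst}

Lastly, Theorem \ref{sharp} shows that the partial order in Theorem \ref{main} cannot always be taken to have size less than \(\kappa\). This leaves a small gap.

\begin{qst}
Under the hypotheses of Theorem \ref{main}, is \(V\) a generic extension of \(\HOD\) by a partial order of size at most \(2^\kappa\)?
\end{qst}

\end{document}
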